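\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\bar u}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Dynamical pair production in the interacting vacuum]{Dynamical electron/positron pair production and charge renormalization in the interacting Dirac vacuum}
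\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a slowly increasing supercritical potential creates particles in the Dirac vacuum when the Coulomb interaction between all the particles is kept. We first study the time-dependent Bogoliubov-Dirac-Fock model, with exchange term, as the coupling $\alpha$ tends to zero and the cut-off $\Lambda$ to infinity. The product $\alpha\log\Lambda$ may have any value. The dynamics converges to the linear Dirac dynamics in a screened potential. When the potential is switched on at a small rate $\eps$, nothing is emitted until an eigenvalue of the screened operator reaches the lower continuum. Each eigenvalue that does so adds one electron to the vacuum, and one positron is emitted. This holds uniformly in time and with no relation between $\eps$ and $\alpha$. Switching the field off at a small fixed rate then leaves one pair per eigenvalue. We also prove the decay of the vacuum without the mean-field approximation, for the many-body Coulomb Hamiltonian on a fixed lattice, uniformly in the volume.
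\end{abstract}

\maketitle

\section*{Introduction}

The free Dirac operator is $D^0=-i\boldsymbol{\alpha}\cdot\nabla+\beta$ on $L^2(\R^3,\C^4)$, where $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian matrices of square one and $\hbar=c=m_e=1$. Its spectrum has the gap $(-1,1)$, and the vacuum is the state in which all the spectrum below the gap is filled. An attractive potential $-uV$ pulls eigenvalues out of the upper continuum. As $u$ grows they cross the gap, and some of them dive into the lower continuum. It was predicted in \cite{BSS,GZ} that the neutral vacuum then becomes unstable, however slowly $u$ varies: it should turn into a charged vacuum and emit positrons.

For non-interacting particles, this prediction was studied by Nenciu \cite{Nen} and proved by Pickl and D\"urr \cite{PD}, for compactly supported potentials with one eigenvalue curve in the gap. Their proof rests on precise estimates of generalized eigenfunctions near the edge of the continuum.

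With interactions, the available results on pair production are \emph{static}: they compare the energies of states with different charges. They concern the Bogoliubov-Dirac-Fock (BDF) model, the Hartree-Fock approximation of Quantum Electrodynamics without photons \cite{CI,HLS05,HLSo,HLS09}. Charge renormalization in this model was studied in \cite{GLS09,GLS11,Sok}, and static pair production in \cite{Sab1,Sab2}. In \cite{Sab2}, Sabin takes $\alpha\to0$ with $\alpha\log\Lambda=L$ small and fixed. He shows that the charged vacuum becomes energetically favorable when an eigenvalue crosses $0$, the potential being divided by $1+2L/(3\pi)$. He also describes the \emph{dynamical} problem, in which the free vacuum is evolved in time, as possibly more relevant physically and much harder. The time-dependent BDF equation has global solutions \cite{HLSp}, and scattering has recently been studied for a massless model without exchange term \cite{DSM}. To our knowledge, however, the decay of the vacuum has not been established in any of these interacting models.

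The purpose of this paper is to prove it. We switch the potential on during a time $1/\eps$. Let $d$ be the number of eigenvalues of the \emph{screened} Dirac operator which have reached $-1$. We show that the state becomes the vacuum of charge $d$, together with $d$ positrons which are almost at rest and far from the source (Theorem \ref{thm2}). Thus the dynamical threshold is renormalized by the same factor as the static one, but it is the diving point and not the crossing of $0$. If the field is then switched off at a small fixed rate, $d$ pairs remain (Theorem \ref{thm3}). These results use the convergence of the nonlinear dynamics to the screened linear dynamics (Theorem \ref{thm1}), and they hold for every value of $L$. Finally, we drop the mean-field approximation and prove the decay of the vacuum for the second-quantized Coulomb Hamiltonian on a lattice, uniformly in the volume (Theorem \ref{thm4}).

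The main point of Theorems \ref{thm2} and \ref{thm4} is that $\eps$ may be arbitrarily small compared to $\alpha$. The interaction then acts for a time much longer than $1/\alpha$, and there is no reason for the solution to stay close to the linear one. Moreover the gap closes, which excludes nonlinear adiabatic theorems for isolated eigenvalues such as \cite{FJ}. We therefore follow a single number, the energy in excess of the lowest energy of a neutral state. Its derivative is a local quantity multiplied by $\eps$, so it only sees time averages of the state. These averages commute with the linear operator, hence they put no hole in its continuous spectrum. This yields a Gronwall inequality which survives the closing of the gap. No threshold expansion or dispersive estimate is needed.

Several ingredients are classical. The corrector that we add to the energy is Kato's adiabatic generator \cite{Kato}, and the use of weak limits in adiabatic problems goes back to Bornemann \cite{Bor}. In the many-body part we use the positivity argument of Vafa and Witten \cite{VW}, its consequence for chemical potentials \cite{Coh}, and Gaussian domination \cite{FSS}.

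One case remains open. We do not treat a complete supercritical pulse whose two ramps are \emph{both} arbitrarily slow at fixed $\alpha$ (see Remark \ref{rem:open}).

Section 1 describes the models and states the results, which are proved in Section 2. Two linear lemmas are proved in the appendices.

\section{Main Results}

\subsection{The time-dependent Bogoliubov-Dirac-Fock model}

Let $\gH=L^2(\R^3,\C^4)$ and let $P^0_\pm$ be the spectral projections of $D^0$ on $\pm[1,\infty)$. For $\Lambda\ge2$, let $\Pi_\Lambda$ be the projection on momenta $|p|\le\Lambda$ and $\gH_\Lambda=\Pi_\Lambda\gH$. Operators on $\gH_\Lambda$ are extended by zero. We write $\norm{\cdot}_p$ for the norm of the Schatten class $\gS_p$, and $\Gamma^\perp=1-\Gamma$ for a projection $\Gamma$. The Coulomb space $\cC$ has the scalar product $\langle f,g\rangle_\cC=4\pi\int|k|^{-2}\overline{\hat f}\hat g$. We set $V_f=f\star|\cdot|^{-1}$. It satisfies $\norm{V_f}_{L^6}\le C\norm f_\cC$, and it is bounded if $f\in L^2\cap\cC$.

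We use the following facts from \cite{ASS,HLS05,HLS09}. If $P,\Gamma$ are orthogonal projections and $q=P-\Gamma\in\gS_2$, then
\begin{equation}\label{eq:q2}
q^2=q^++q^-,\qquad q^+:=\Gamma^\perp q\Gamma^\perp\ge0,\qquad q^-:=-\Gamma q\Gamma\ge0.
\end{equation}
The number $\tr q^+-\tr q^-$ equals $\dim(\Ran P\cap\ker\Gamma)-\dim(\ker P\cap\Ran\Gamma)$, and in particular it is an integer. Consider the Hilbert-Schmidt operators whose two diagonal blocks with respect to $\Gamma$ are trace class. This space, and the sum $\tr_0$ of the traces of the two blocks, are the same for all $\Gamma$ with $\Gamma-P^0_-\in\gS_2$. If $Q$ belongs to this space and acts on $\gH_\Lambda$, its density $\rho_Q(x)=\tr_{\C^4}Q(x,x)$ lies in $L^2\cap\cC$, and $\tr_0(V_fQ)=\langle f,\rho_Q\rangle_\cC$.

Fix a real density $\nu\in L^2\cap\cC$ and put $V=V_\nu$. A state is an orthogonal projection $P$ with $Q=P-P^0_-\in\gS_2(\gH_\Lambda)$. For $0\le\alpha\le1$, its energy in the potential $-\kappa V$ is
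$$
\cE_\kappa(Q)=\tr_0(D^0Q)-\kappa\langle\nu,\rho_Q\rangle_\cC+\frac\alpha2\norm{\rho_Q}_\cC^2-\frac\alpha2\Ex(Q,Q).
$$
Here $\Ex(Q,Q')=\tr(R_QQ')$, and $R_Q$ has the kernel $Q(x,y)/|x-y|$. The BDF equation is
\begin{equation}\label{eq:BDF}
i\dot P=[D_Q,P],\qquad D_Q=D^0+\Pi_\Lambda\big(-\kappa(t)V+\alpha V_{\rho_Q}-\alpha R_Q\big)\Pi_\Lambda.
\end{equation}
It has unique global solutions, which are states, conserve $\tr_0Q$, and satisfy
\begin{equation}\label{eq:power}
\frac{d}{dt}\cE_{\kappa(t)}(Q(t))=-\dot\kappa\,\langle\nu,\rho_Q\rangle_\cC.
\end{equation}
This is proved in \cite{HLSp} for constant $\kappa$. For $\kappa\in C^1$ the local theory is the same, and \eqref{eq:power} with Gronwall's lemma replaces the conservation of energy. Unless stated otherwise, we start from the free vacuum $P(0)=P^0_-$.

As in \cite{Sab2}, the screening is described by the constant
$$
B_\Lambda=\frac1\pi\int_0^{\Lambda/\sqrt{1+\Lambda^2}}\frac{z^2-z^4/3}{1-z^2}\,dz=\frac{2}{3\pi}\log\Lambda+O(1).
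$$
We write the bare strength $\kappa$ in terms of a renormalized strength $u$, and introduce one small parameter:
\begin{equation}\label{eq:regime}
\boxed{\ \kappa(t)=(1+\alpha B_\Lambda)\,u(t),\qquad\delta:=\sqrt\alpha+\alpha\sqrt{\log\Lambda}+\Lambda^{-1}.\ }
\end{equation}
If $\alpha\to0$ with $\alpha\log\Lambda=L\in(0,\infty)$, then $\delta\to0$ and $\kappa/u\to1+2L/(3\pi)$.

\subsection{Diving levels}\label{sec:diving}

Let $D_u=D^0-uV$, whose spectrum in $(-1,1)$ is discrete. For Theorems \ref{thm2} and \ref{thm3} we assume:
\begin{itemize}
\item[(A)] $V\ge0$, and for $u\ge0$ the operator $D_u$ has no eigenvalue in $(-\infty,-1)$.
\end{itemize}
The second condition holds for every $\nu\in C_c^\infty(\R^3)$. Indeed, $V$ is then smooth with $|V|+|x||\nabla V|\to0$ at infinity, and such electrostatic potentials produce no eigenvalue outside $[-1,1]$; see \cite{BG,AI}. So (A) covers smooth extended nuclei, with their Coulomb tail, as well as smooth compactly supported wells.

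For $\mu\in(-1,1)\setminus\sigma(D_u)$, the operator $\chi_{(-\infty,\mu)}(D_u)-P^0_-$ is Hilbert-Schmidt and depends continuously on $(u,\mu)$ (\cite{KS}, or Lemma \ref{lem:ref} below). Its trace $\tr_0$ is an integer $N(u,\mu)$. This integer is locally constant, and it increases by the multiplicity when $\mu$ passes an eigenvalue upwards. Since $V\ge0$, the eigenvalues are nonincreasing in $u$. Hence $N$ is nondecreasing in both variables, and $N\ge0$ for $u\ge0$. It follows that the eigenvalues do not accumulate at $-1$, and we may define
$$
\Gamma_u=\chi_{(-\infty,-1]}(D_u),\qquad d(u)=\tr_0(\Gamma_u-P^0_-)=\lim_{\mu\downarrow-1}N(u,\mu).
$$
The nondecreasing function $d$ counts the levels which have dived; see \cite{Klaus} for this phenomenon. The state $\Gamma_u$ is the vacuum of charge $d(u)$, in which all the levels of the gap are empty. We record two facts.
\begin{itemize}
\item[(F1)] Suppose that $D_{u_0}$ has no spectrum in $(-1,\mu]$. For $u\ge0$ near $u_0$ we have $\mu\notin\sigma(D_u)$ and $N(u,\mu)=d(u_0)$. Thus $D_u$ has exactly $d(u_0)-d(u)$ eigenvalues in $(-1,\mu)$.
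\item[(F2)] The number $-1$ is an eigenvalue of $D_u$ for at most countably many $u$. Indeed, if $\varphi,\varphi'$ are such eigenvectors for $u\ne u'$, then $V^{1/2}\varphi$ and $V^{1/2}\varphi'$ are orthogonal. They are nonzero because $D^0$ has no eigenvector.
\end{itemize}

A \emph{profile} is a $C^2$ function $v:\R\to[0,\infty)$ which vanishes on $(-\infty,0]$, equals a constant $\ub$ on $[1,\infty)$, and is such that $s\mapsto d(v(s))$ is nondecreasing. There are two main examples. The first is a nondecreasing $v$, with $\ub$ as large as we like. The second is a subcritical pulse, for which $d\circ v\equiv0$ and $\ub=0$.

\subsection{Statement of the Results}

Our first result extends charge renormalization to the dynamics. It does not use (A).

\begin{theorem}[Dynamical charge renormalization]\label{thm1}
Let $u\in C^2(\R,\R)$ vanish for $t\le0$, and let $U(t)$ be the propagator of $D_{u(t)}$ on $\gH$, with $U(0)=1$. For every $T>0$, the solution of \eqref{eq:BDF}--\eqref{eq:regime} satisfies
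$$
\boxed{\ \lim_{\delta\to0}\ \sup_{0\le t\le T}\norm{P(t)-U(t)P^0_-U(t)^*}_2=0.\ }
$$
\end{theorem}

The next theorem is our main result on the BDF model.

\begin{theorem}[Adiabatic decay of the vacuum]\label{thm2}
Assume {\rm(A)}. Let $v$ be a profile and $u(t)=v(\eps t)$. As $(\delta,\eps)\to(0,0)$, with no relation between $\delta$ and $\eps$, the following limits hold uniformly in $t\ge1/\eps$.
\begin{enumerate}
\item The numbers of electrons and positrons relative to $\Gamma_{\ub}$ satisfy
$$
\boxed{\ \norm{\Gamma_{\ub}^\perp P(t)}_2^2\longrightarrow0,\qquad\norm{\Gamma_{\ub}(1-P(t))}_2^2\longrightarrow d(\ub).\ }
$$
\item The positrons are at rest: $\norm{\chi_{(-\infty,-1-\eta]}(D_{\ub})(1-P(t))}_2\to0$ for every $\eta>0$.
\item If $-1$ is not an eigenvalue of $D_{\ub}$, they have left the source: for every $R>0$,
$$\norm{\mathbf 1_{|x|\le R}(P(t)-\Gamma_{\ub})}_2\to0.$$
\end{enumerate}
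\end{theorem}

\begin{remark}
For every tolerance there is thus a $\delta_0>0$ with the following property. For each \emph{fixed} $(\alpha,\Lambda)$ with $\delta\le\delta_0$, the errors stay below the tolerance for \emph{all} $\eps\le\delta_0$ and all $t\ge1/\eps$.
\end{remark}

\begin{remark}
Let $u_c=\inf\{u:d(u)>0\}$. When $\alpha\log\Lambda=L$, the bare threshold for emission is $(1+2L/(3\pi))u_c$. Below it the state follows the neutral vacuum, even beyond the static threshold of \cite{Sab2}, where this vacuum ceases to be the ground state. In particular a subcritical pulse creates nothing: $\norm{P(t)-P^0_-}_2\to0$ after the pulse.
\end{remark}

We now complete the pulse. Let $\tilde v\in C^2(\R)$ be nonincreasing, equal to $\ub$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Given $t_1\ge1/\eps$ and $\eps'\in(0,1]$, we set
\begin{equation}\label{eq:pulse}
u(t)=\begin{cases}v(\eps t),&t\le t_1,\\ \tilde v(\eps'(t-t_1)),&t\ge t_1,\end{cases}\qquad\qquad t_2=t_1+1/\eps'.
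\end{equation}
The field vanishes outside $[0,t_2]$. The number of pairs at the end of the pulse is $\norm{P^0_+P(t_2)}_2^2$.

\begin{theorem}[Pair production]\label{thm3}
Assume {\rm(A)}, let $v$ be a profile, and suppose that $-1$ is not an eigenvalue of $D_{\ub}$. Fix $\eps'$. As $(\delta,\eps)\to(0,0)$, uniformly in $t_1\ge1/\eps$, the number of pairs converges to a limit $n(\eps')$ such that
$$
\boxed{\ d(\ub)\le n(\eps')\le d(\ub)+C\eps'^2,\ }
$$
with $C$ independent of $\eps'$. Moreover $\cE_0(Q(t))\ge2d(\ub)-o(1)$ for all $t\ge t_2$.
\end{theorem}

\begin{remark}\label{rem:open}
In Theorem \ref{thm3} the first ramp and the plateau may be arbitrarily long at fixed $\alpha$, but $\eps'$ is fixed before $\delta\to0$. Pulses with two equally slow ramps can be treated by combining Theorem \ref{thm1} with \cite{PD}, again letting $\delta\to0$ first. We do not know what happens if both rates tend to zero at fixed $\alpha$. For short-range $V$ we suspect that the answer is different, since the charged vacuum attracts the positrons and could take them back.
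\end{remark}

\subsection{The many-body Hamiltonian}\label{sec:MB}

We now leave the mean-field approximation. The cut-off is a lattice of fixed spacing $a>0$, whose sites are labelled by $\Z^3$. In this subsection, in Section \ref{sec:proof4} and in Appendix \ref{app:B}, $D^0$ is the Wilson-Dirac operator on $\ell^2(\Z^3,\C^4)$,
$$
D^0(p)=\frac1a\sum_{j=1}^3\alpha_j\sin p_j+\beta\Big(1+\frac1a\sum_{j=1}^3(1-\cos p_j)\Big).
$$
Its spectrum is $\pm[1,1+6/a]$. Let $V\ge0$ be a nonzero function with finite support. We define $D_u$, $\Gamma_u$, $d(u)$ and profiles as before. Facts (F1) and (F2) still hold, and $\Gamma_u-P^0_-$ is trace class. We have $d(u)\ge2$ for large $u$, by the Birman-Schwinger principle tested on the two upper spinors at one site.

Let $w$ be a real even function of positive type on $\Z^3$ whose discrete gradient lies in $\ell^2$. The physical example is the Coulomb energy of two unit charges spread over balls of radius $a/2$, for which $w(x)=1/(a|x|)$ when $x\ne0$.

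For a finite box $B\subset\Z^3$, consider the fermionic Fock space over $\ell^2(B,\C^4)$. We write $\psi(f)$ for the annihilation operators, and $\widehat A$ for the second quantization of the restriction to $B$ of an operator $A$. The charge at $x$ is $\rho_x=\widehat{\mathbf 1_{\{x\}}}-2$, and the total charge is $\cQ=\sum_x\rho_x$. The Hamiltonian is
$$
H=\widehat{D^0}+W-E_0,\qquad W=\frac\alpha2\sum_{x,y\in B}w(x-y)\rho_x\rho_y,
$$
where $E_0$ is chosen so that $\min\sigma(H)=0$. We solve $i\dot\Psi=(H-u(t)\widehat V)\Psi$, starting from any normalized ground state of $H$. We shall see that these ground states are neutral, so $\cQ\Psi(t)=0$ for all $t$. The one-body density matrix $\gamma(t)$ is defined by $\langle\Psi(t),\widehat A\Psi(t)\rangle=\tr(A\gamma(t))$.

\begin{theorem}[Decay of the many-body vacuum]\label{thm4}
Let $v$ be a profile such that $-1$ is not an eigenvalue of $D_{\ub}$. Let $\alpha\to0$, $\eps\to0$ and $B\uparrow\Z^3$, with no relation between the three.
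\begin{enumerate}
\item If $u(t)=v(\eps t)$, then for all $x,y\in\Z^3$,
$$
\boxed{\ \sup_{t\ge1/\eps}\big|\gamma(t)(x,y)-\Gamma_{\ub}(x,y)\big|\longrightarrow0.\ }
$$
For $t\ge1/\eps$, the energy $\langle H-\ub\widehat V\rangle$ tends to $E(\ub)+d(\ub)$, where $E(u)=\tr(D^0(\Gamma_u-P^0_-))-u\tr(V\Gamma_u)$.
\item If $d(\ub)\ge1$ and $u$ is given by \eqref{eq:pulse} with $\eps'$ fixed, then the projection of $\Psi(t)$ on the ground states of $H$ tends to zero, uniformly in $t_1\ge1/\eps$ and $t\ge t_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (1), the source ends up surrounded by the charge $\tr(\Gamma_{\ub}-P^0_-)=d(\ub)$, while the total charge is zero. The energy exceeds that of the charged vacuum by $d(\ub)$, the rest mass of the emitted positrons. For a subcritical pulse the final energy tends to zero. Since the cut-off is fixed here, there is no charge renormalization in the limit.
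\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}

\subsubsection{Reference projections}

Let $D_u^\Lambda=D^0-u\Pi_\Lambda V\Pi_\Lambda$. Since $V(D^0+i)^{-1}$ is compact, $D^\Lambda_u\to D_u$ in the norm resolvent sense as $\Lambda\to\infty$, locally uniformly in $u$. We call $(J,\mu)$ \emph{admissible} if $J$ is a compact interval and $\mu\in(-1,1)\setminus\sigma(D_u)$ for all $u\in J$. For large $\Lambda$, the distance from $\mu$ to $\sigma(D^\Lambda_u)$ is then bounded below, and we set
$$
\Gamma=\chi_{(-\infty,\mu)}(D_u^\Lambda),\qquad Q_\Gamma=\Gamma-P^0_-,\qquad r=\rho_{Q_\Gamma}-B_\Lambda u\nu.
$$
Write $A_{+-}=P^0_+AP^0_-$ and so on, and $\cL A=|D^0|A+A|D^0|$. Let
$$
G_\Lambda=\Pi_\Lambda\cL^{-1}(V_{+-}+V_{-+})\Pi_\Lambda,\qquad\text{so that}\qquad[D^0,G_\Lambda]=[\Pi_\Lambda V\Pi_\Lambda,P^0_-].
$$
The next lemma is close to estimates in \cite{HLS05,Sab2}. A short proof is given in Appendix \ref{app:A}.

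\begin{lemma}\label{lem:ref}
We have $\norm{\cL^{-1}(V_f)_{\pm\mp}}_2\le C\norm f_\cC$, so that $G_\Lambda$ converges in $\gS_2$. If $(J,\mu)$ is admissible, then for $u\in J$, $j=0,1,2$ and all large $\Lambda$,
$$
\norm{\partial_u^jQ_\Gamma}_2+\norm{\partial_u^jr}_\cC\le C,\qquad\norm{|D^0|^{1/2}\partial_u^jQ_\Gamma}_2\le C\sqrt{\log\Lambda}.
$$
As $\Lambda\to\infty$, $Q_\Gamma\to\chi_{(-\infty,\mu)}(D_u)-P^0_-$ in $\gS_2$, uniformly on $J$.
\end{lemma}

We also need the following standard bounds, for self-adjoint $Q$. The first two lines come from the inequalities of Kato and Hardy (see \cite[Section 2.1]{Sab2}), and the third from Sobolev's inequality:
\begin{equation}\label{eq:basic}
\begin{gathered}
\Ex(Q,Q)\le\tfrac\pi2\norm{|D^0|^{1/2}Q}_2^2,\qquad\norm{|D^0|^{-1}R_Q}_2\le2\norm Q_2,\\
\norm{R_Q|D^0|^{-1/2}}\le\tfrac\pi2\norm{|D^0|^{1/2}Q}_2,\\
\norm{V_f|D^0|^{-1/2}}+\norm{|D^0|^{-1/4}V_f|D^0|^{-1/4}}\le C\norm f_\cC.
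\end{gathered}
\end{equation}

\subsubsection{A modified energy}

Let $(J,\mu)$ be admissible and let $u(t)\in J$ be $C^2$. Let $P$ be any solution of \eqref{eq:BDF}--\eqref{eq:regime}. We put $D=D^\Lambda_u-\mu$ and $q=P-\Gamma$, with $q^\pm$ as in \eqref{eq:q2}. We also define
\begin{gather*}
\cN=\norm{|D^0|^{1/2}q}_2^2+\alpha\norm{\rho_q}_\cC^2,\qquad K=i[\dot\Gamma,\Gamma],\\
\cH=\cE_\kappa(Q)-\cE_\kappa(Q_\Gamma)-\mu\tr_0q.
\end{gather*}
By Lemma \ref{lem:ref}, $\norm K_2\le C|\dot u|$ and $\|\dot K\|_2\le C(|\ddot u|+\dot u^2)$. The operators $D^2$ and $(D^0)^2$ bound each other up to constants. Taking square roots, $\tr(|D|q^2)$ is comparable to $\||D^0|^{1/2}q\|_2^2$.

\begin{proposition}\label{prop:energy}
For small $\delta$, we have
\begin{align}
\cH&=\tr(|D|q^2)+\tfrac\alpha2\norm{\rho_q}_\cC^2+O\big(\delta(1+\cN)\big),\label{eq:coer}\\
\frac d{dt}\big(\cH-\tr Kq\big)&=\dot u\tr\big(V(q^--q^+)\big)-\tr(\dot Kq)+O\big(\delta|\dot u|(1+\cN)\big).\label{eq:deriv}
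\end{align}
The $O$ terms vanish if $\alpha=0$. Moreover $i\dot P=[D+X,P]$, where
\begin{equation}\label{eq:X}
\norm{|D^0|^{-1}[X,P]|D^0|^{-1}}_2\le C\delta(1+\cN).
\end{equation}
\end{proposition}

\begin{proof}
All operators are compressed to $\gH_\Lambda$ in this proof. Since $\kappa=(1+\alpha B_\Lambda)u$ and $\rho_{Q_\Gamma}=B_\Lambda u\nu+r$, the divergent part of the polarization cancels the excess of bare charge. This gives
\begin{align*}
D_{Q_\Gamma}-\mu&=D+Y,&Y&=\alpha(V_r-R_{Q_\Gamma}),\\
D_Q-\mu&=D+X,&X&=Y+\alpha(V_{\rho_q}-R_q).
\end{align*}
By Lemma \ref{lem:ref} and \eqref{eq:basic},
\begin{equation}\label{eq:X2}
\norm{X|D^0|^{-1/2}}\le C\delta(1+\cN)^{1/2}.
\end{equation}
To prove \eqref{eq:X}, write $[X,P]=[X,Q]+[X,P^0_-]$. The first term is controlled by \eqref{eq:X2} and $\norm Q_2\le C(1+\cN)^{1/2}$. For the second we use the bound on $|D^0|^{-1}R_Q$ in \eqref{eq:basic}, and
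$$\norm{|D^0|^{-1}(V_f)_{\pm\mp}|D^0|^{-1}}_2\le2\norm{\cL^{-1}(V_f)_{\pm\mp}}_2\le C\norm f_\cC$$
with $f=r+\rho_q$.

We next expand the quadratic functional $\cE_\kappa$ at $Q_\Gamma$. By \eqref{eq:q2} we have $\tr_0(Dq)=\tr(|D|q^2)$, so
$$
\cH=\tr(|D|q^2)+\alpha\langle r,\rho_q\rangle_\cC-\alpha\Ex(Q_\Gamma,q)+\tfrac\alpha2\norm{\rho_q}_\cC^2-\tfrac\alpha2\Ex(q,q).
$$
The second, third and fifth terms are bounded by constants times $\sqrt{\alpha\cN}$, $\alpha\sqrt{\cN\log\Lambda}$ and $\alpha\cN$. This proves \eqref{eq:coer}.

The operator $\dot\Gamma$ is off-diagonal with respect to $\Gamma$, hence $\tr_0((D+\mu)\dot\Gamma)=0$. The integer $\tr_0q$ is constant. Therefore \eqref{eq:power} gives
\begin{equation}\label{eq:dH}
\dot\cH=-\dot\kappa\langle\nu,\rho_q\rangle_\cC-\tr_0(Y\dot\Gamma).
\end{equation}
We have $[K,\Gamma]=i\dot\Gamma$, and in particular $\tr(K\dot\Gamma)=0$. Differentiating $[D,\Gamma]=0$ yields $[D,\dot\Gamma]=\dot u[V,\Gamma]$. Hence
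$$
i[D,K]=-\dot u\,V^{\rm od},\qquad V^{\rm od}:=\Gamma V\Gamma^\perp+\Gamma^\perp V\Gamma.
$$
Each term of the equation $\dot q=-i[D,q]-i[X,\Gamma]-i[X,q]-\dot\Gamma$ is Hilbert-Schmidt, and we obtain
\begin{equation}\label{eq:dK}
\frac d{dt}\tr(Kq)=\tr(\dot Kq)-\dot u\tr(V^{\rm od}q)-\tr_0(X\dot\Gamma)-i\tr(K[X,q]).
\end{equation}
Now subtract \eqref{eq:dK} from \eqref{eq:dH}, and use
\begin{align*}
\tr_0((X-Y)\dot\Gamma)&=\alpha B_\Lambda\dot u\langle\nu,\rho_q\rangle_\cC+\alpha\langle\dot r,\rho_q\rangle_\cC-\alpha\Ex(q,\dot\Gamma),\\
\langle\nu,\rho_q\rangle_\cC&=\tr(V^{\rm od}q)+\tr\big(V(q^+-q^-)\big).
\end{align*}
As $\dot\kappa-\alpha B_\Lambda\dot u=\dot u$, the terms containing $V^{\rm od}$ cancel. We find \eqref{eq:deriv} with the remainder
$$
\alpha\langle\dot r,\rho_q\rangle_\cC-\alpha\Ex(q,\dot\Gamma)+i\tr(K[X,q]).
$$
The first two terms are $O(\delta|\dot u|\cN^{1/2})$ by Lemma \ref{lem:ref}. The last one is at most $2\norm K_2\norm{Xq}_2\le C\delta|\dot u|(1+\cN)$ by \eqref{eq:X2}.
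\end{proof}

We shall have to change $\mu$ during the evolution. Let $\mu<\mu'$ both be admissible at $u$, with projections $\Gamma\le\Gamma'$. Then $\Gamma'-\Gamma$ has bounded rank and $D^0(\Gamma'-\Gamma)$ is bounded, uniformly in $\Lambda$. By \eqref{eq:basic}, its density is bounded in $\cC$. Hence the two versions of $1+\cN$ are comparable. Applying \eqref{eq:coer} to the state $\Gamma'$, we also get
\begin{equation}\label{eq:junction}
\cE_\kappa(Q_{\Gamma'})-\cE_\kappa(Q_\Gamma)=\sum_{\mu<\lambda_j(u)<\mu'}\lambda_j(u)+o(1)\qquad\text{as }\delta\to0,
\end{equation}
where the $\lambda_j(u)$ are the eigenvalues of $D_u$, repeated according to multiplicity.

\begin{corollary}\label{cor:apriori}
Let $v\in C^2([0,S])$, $\eps\le1$ and $u(t)=v(\eps t)$. If $\cN\le C_0$ at $t=0$, then $\cN\le C$ on $[0,S/\eps]$ for small $\delta$. The constant $C$ is independent of $\delta$ and $\eps$.
\end{corollary}

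\begin{proof}
Split $[0,S]$ into finitely many intervals $I_k$, with $(v(I_k),\mu_k)$ admissible for some $\mu_k$. On each of them, $\cH-\tr Kq+C$ is comparable to $1+\cN$ for a suitable $C$, by \eqref{eq:coer}. By \eqref{eq:deriv}, its derivative with respect to $s=\eps t$ is $O(1+\cN)$. We apply Gronwall's lemma on each interval in turn.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm1}}

Let $U_\Lambda(t,s)$ be the propagator of $D^\Lambda_{u(t)}$, and $U_\Lambda(t)=U_\Lambda(t,0)$. We prove a statement for general initial data, which will be used again.

\begin{proposition}\label{prop:compare}
Let $u\in C^2([0,T])$. Uniformly over initial states with $\cN\le C_0$,
$$\sup_{0\le t\le T}\norm{P(t)-U_\Lambda(t)P(0)U_\Lambda(t)^*}_2\longrightarrow0\qquad\text{as }\delta\to0.$$
\end{proposition}

\begin{proof}
Call $\Delta(t)$ the difference. Corollary \ref{cor:apriori} applies to $P$, and also to the linear solution, which is the case $\alpha=0$. Thus $\||D^0|^{1/2}\Delta\|_2\le C$. Moreover
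$$\Delta(t)=-i\int_0^tU_\Lambda(t,s)[X,P](s)U_\Lambda(s,t)\,ds.$$
The propagators are bounded on $H^1$ uniformly in $\Lambda$, since $\frac d{dt}\|D^\Lambda_u\varphi\|\le|\dot u|\norm V_{L^\infty}\norm\varphi$ for a solution $\varphi$. Hence \eqref{eq:X} gives $\||D^0|^{-1}\Delta|D^0|^{-1}\|_2\le C\delta$. Splitting the momenta at $|p|=R\ge1$, we get $\norm\Delta_2\le C(R^2\delta+R^{-1/2})$. We choose $R=\delta^{-2/5}$.
\end{proof}

It remains to remove the cut-off in the linear equation. For an initial state $P_\Lambda$, put $Z(t)=U_\Lambda(t)P_\Lambda U_\Lambda(t)^*-P^0_--u(t)G_\Lambda$. The equation satisfied by $G_\Lambda$ gives
\begin{multline}\label{eq:Z}
Z(t)=U_\Lambda(t)Z(0)U_\Lambda(t)^*\\+\int_0^tU_\Lambda(t,s)\big(iu^2[\Pi_\Lambda V\Pi_\Lambda,G_\Lambda]-\dot uG_\Lambda\big)U_\Lambda(s,t)\,ds.
\end{multline}
The propagators converge strongly, and $G_\Lambda$ converges in $\gS_2$. So if $P_\Lambda-P_\infty\to0$ in $\gS_2$, then
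\begin{equation}\label{eq:lin}
\sup_{0\le t\le T}\norm{U_\Lambda(t)P_\Lambda U_\Lambda(t)^*-U(t)P_\infty U(t)^*}_2\longrightarrow0.
\end{equation}
With $P_\Lambda=P^0_-$, this and Proposition \ref{prop:compare} prove Theorem \ref{thm1}.\qed

\subsection{Proof of Theorem \ref{thm2}}

It is enough to prove the theorem along a subsequence of an arbitrary sequence $(\alpha_n,\Lambda_n,\eps_n)$ with $\delta_n,\eps_n\to0$. We mostly omit the index $n$, and use the slow time $s=\eps t$. By Corollary \ref{cor:apriori}, $\cN$ is bounded for $s\in[0,1]$. Since $\tr_0Q=0$, we have $\tr_0q=-N(u,\mu)$ for large $n$.

\subsubsection{The excess energy}

For $\mu$ admissible at $u=v(s)$, define
$$
e_n^\mu(s)=\cH-c_\mu(u),\qquad c_\mu(u)=(1+\mu)N(u,\mu)-\sum_{-1<\lambda_j(u)<\mu}(1+\lambda_j(u)).
$$
Equivalently,
$$
e_n^\mu=\cE_\kappa(Q)-\cE_\kappa(Q_\Gamma)-N(u,\mu)+\sum_{-1<\lambda_j(u)<\mu}(1+\lambda_j(u)).
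$$
By \eqref{eq:junction}, this quantity is independent of $\mu$ up to $o(1)$. The function $c_\mu$ is continuous on admissible intervals, because the sum has a bounded number of terms, and these tend to zero when an eigenvalue reaches $-1$. By \eqref{eq:deriv}, $\cH-\tr Kq$ is Lipschitz in $s$ uniformly in $n$, and $\tr Kq=O(\eps)$.

We apply Ascoli's theorem on finitely many admissible intervals covering $[0,1]$. After extraction, there is a continuous function $e$ on $[0,1]$, with $e(0)=0$, such that $e_n^\mu(s)\to e(s)$ whenever $\mu$ is admissible at $v(s)$.

Choose now $\mu$ such that $D_u$ has no spectrum in $(-1,\mu]$. Then $c_\mu(u)=(1+\mu)d(u)$ and $\tr q^--\tr q^+=d(u)$. Therefore
$$
\tr(|D|q^2)-c_\mu(u)=\tr\big((D_u^\Lambda+1)q^+\big)-\tr\big((D^\Lambda_u+1)q^-\big).
$$
On $\Ran\Gamma^\perp$ we have $D_u^\Lambda+1\ge1+\mu$. On $\Ran\Gamma$ we have $D_u^\Lambda+1\le o(1)$, by norm resolvent convergence. Together with \eqref{eq:coer}, this gives
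\begin{equation}\label{eq:lower}
\limsup_n\tr\big(|D_u^\Lambda+1|q^2\big)\le e(s),\qquad\limsup_n\tr q^+\le\frac{e(s)}{1+\mu}.
\end{equation}
In particular $e\ge0$.

\subsubsection{The excess energy vanishes}

Fix $s_0\in[0,1)$, and $\mu$ such that $D_{v(s_0)}$ has no spectrum in $(-1,\mu]$. Since $d\circ v$ is nondecreasing, (F1) shows that the same is true of $D_{v(s)}$ for $s$ in an interval $I=[s_0,s_1]$ with $s_1>s_0$. On this interval $c_\mu(v(s))$ is constant. Integrating \eqref{eq:deriv}, we get for $s\in I$
\begin{equation}\label{eq:balance}
e(s)-e(s_0)=\lim_n\int_{s_0}^sv'\,\tr\big(V(q^--q^+)\big)\,ds'.
\end{equation}
We claim that the holes do not contribute:
\begin{equation}\label{eq:holes}
\lim_n\int_I|v'|\tr(Vq^-)\,ds=0.
\end{equation}

Let $\bar q$ be a weak-$*$ limit point of $q$ in $L^\infty(I,\gS_2)$. We have
$$i\eps\partial_sq=[D,q]+[X,P]-i\eps\partial_s\Gamma.$$
Take the matrix element between $f,g\in H^1$ and integrate against a test function of $s$. By \eqref{eq:X}, only the first term on the right survives in the limit. Hence, for almost every $s$,
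$$\langle D_{v(s)}f,\bar q(s)g\rangle=\langle f,\bar q(s)D_{v(s)}g\rangle\qquad\text{for all }f,g\in H^1.$$
Thus $\bar q(s)$ commutes with $D_{v(s)}$. As $\Gamma\to\Gamma_{v(s)}$ in norm, $q^-$ converges weakly to $\bar q^-=-\Gamma_v\bar q\,\Gamma_v$.

The operator $\bar q^-(s)$ is compact and commutes with $D_{v(s)}$. If it were nonzero, it would have a finite-dimensional eigenspace in $\Ran\Gamma_{v(s)}$, and $D_{v(s)}$ would have an eigenvalue in $(-\infty,-1]$. By (A) and (F2), this forces $v(s)$ to lie in a fixed countable set. But $v'=0$ almost everywhere on each level set of $v$. Hence $|v'|\bar q^-=0$ almost everywhere.

Finally, $\tr(|D^0|q^-)\le\cN$ is bounded and $|D^0|^{-1/2}V|D^0|^{-1/2}$ is compact. Approximating the latter in norm by finite-rank operators built on vectors of $H^1$, we can pass to the weak limit in \eqref{eq:holes}. This proves the claim.

From \eqref{eq:balance}, \eqref{eq:holes}, \eqref{eq:lower} and Fatou's lemma we obtain
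$$
e(s)\le e(s_0)+\frac{\norm{v'}_{L^\infty}\norm V_{L^\infty}}{1+\mu}\int_{s_0}^se(s')\,ds',\qquad s\in I.
$$
So if $e$ vanishes at $s_0$, it vanishes on a right neighborhood of $s_0$. As $e$ is continuous and $e(0)=0$, we conclude that $e\equiv0$. The constant in the last inequality blows up when $s_0$ approaches a diving time from the left. This is harmless, since only the continuity of $e$ is used at such a time.

\subsubsection{End of the proof}

Choose $\mu$ such that $D_{\ub}$ has no spectrum in $(-1,\mu]$. For $t\ge1/\eps$ the field is constant and $\cH$ is conserved. Hence $\cN$ stays bounded, and the argument leading to \eqref{eq:lower} gives
\begin{equation}\label{eq:final}
\sup_{t\ge1/\eps}\Big(\tr\big(|D_{\ub}^\Lambda+1|q^2\big)+\tr q^+\Big)\longrightarrow0.
\end{equation}
We have $\tr q^+=\|\Gamma^\perp P\|_2^2$ and $\|\Gamma(1-P)\|_2^2=\tr q^-=d(\ub)+\tr q^+$. Since $\Gamma-\Gamma_{\ub}\to0$ in $\gS_2$, this proves (1).

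Let $g_\eta(x)=\min(1,|x+1|/\eta)$. Then $g_\eta(D_{\ub}^\Lambda)\to g_\eta(D_{\ub})$ in norm. So \eqref{eq:final} implies $\|g_\eta(D_{\ub})q\|_2\to0$, which gives (2).

Suppose now that $-1$ is not an eigenvalue, and let $A$ be a bounded operator such that $A(D^0)^{-1}$ is compact. Then $\|A(1-g_\eta(D_{\ub}))\|\to0$ as $\eta\to0$. It follows that
\begin{equation}\label{eq:local}
\sup_{t\ge1/\eps}\norm{Aq(t)}_2\longrightarrow0.
\end{equation}
The choice $A=\mathbf 1_{|x|\le R}$ gives (3).\qed

\subsection{Proof of Theorem \ref{thm3}}

Let $U_\Lambda$ and $U$ be the linear propagators from $t_1$ to $t_2$. They do not depend on $t_1$. We write $P(t_1)=\Gamma+q$ as in the previous proof. Since $\cN$ is bounded at time $t_1$, Proposition \ref{prop:compare} gives
$$
P^0_+P(t_2)U_\Lambda=P^0_+U_\Lambda\Gamma+P^0_+U_\Lambda\Gamma q+P^0_+U_\Lambda\Gamma^\perp q+o(1)\qquad\text{in }\gS_2.
$$
By \eqref{eq:lin}, $P^0_+U_\Lambda\Gamma$ converges in $\gS_2$ to the compact operator $P^0_+U\Gamma_{\ub}$. Hence the second term tends to zero by \eqref{eq:local}. The third tends to zero because $\|\Gamma^\perp q\|_2^2=\tr q^+$. The number of pairs therefore converges to $n(\eps')=\|P^0_+U\Gamma_{\ub}\|_2^2$. By \eqref{eq:Z}, the linear evolution is continuous in $\gS_2$, so it preserves $\tr_0$. This gives
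$$
n(\eps')=d(\ub)+\norm{P^0_-U\Gamma_{\ub}^\perp}_2^2.
$$

It remains to show that the last norm is $O(\eps')$. Consider first a time interval starting at $t_0$, on which one $\mu$ is admissible. We apply Proposition \ref{prop:energy} with $\alpha=0$ and $q(t_0)=0$. The function $F=\tr(|D|q^2)$ satisfies
$$F(t)\le C\eps'F(t)^{1/2}+C\int_{t_0}^t\big(\eps'F+\eps'^2F^{1/2}\big),$$
so $F\le C\eps'^2$ by Gronwall's lemma. We let $\Lambda\to\infty$ and write $\Gamma^\mu(t)=\chi_{(-\infty,\mu)}(D_{u(t)})$. Then
\begin{equation}\label{eq:adiab}
\norm{\Gamma^\mu(t)U(t,t_0)-U(t,t_0)\Gamma^\mu(t_0)}_2\le C\eps'.
\end{equation}

By (F1), each $u_0\in[0,\ub]$ is the center of an open interval on which some $\mu$ is admissible and $N(\cdot,\mu)=d(u_0)$. Extract a minimal finite subcover of $[0,\ub]$, with centers $u_1>u_2>\cdots$ and parameters $\mu_1,\mu_2,\dots$. The function $\tilde v$ runs through these intervals in order. Since $d(u_{k+1})\le d(u_k)$, we have $\Gamma^{\mu_{k+1}}\le\Gamma^{\mu_k}$ when we pass from one interval to the next. In the same way $\Gamma^{\mu_1}(t_1)\le\Gamma_{\ub}$.

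Consequently, the quantity $\|\Gamma^{\mu_k}(t)U(t,t_1)\Gamma_{\ub}^\perp\|_2$ is zero at $t_1$ and does not increase when $k$ changes. By \eqref{eq:adiab}, it grows by at most $C\eps'$ on each interval. At $t_2$ it equals $\|P^0_-U\Gamma_{\ub}^\perp\|_2$, which proves the bound.

Finally, the energy is conserved after $t_2$. By \eqref{eq:basic},
$$\cE_0(Q)\ge(1-\pi\alpha/4)\norm Q_2^2=2(1-\pi\alpha/4)\|P^0_+P\|_2^2,$$
and we evaluate the right side at $t_2$.\qed

\subsection{Proof of Theorem \ref{thm4}}\label{sec:proof4}

We follow the strategy of Theorem \ref{thm2}. The new difficulty is that the interacting vacuum is not explicit, and that its energy differs from the free one by an amount proportional to $|B|$. We never compare the two. All constants below are independent of $B$ and of $\alpha\le1$.

\subsubsection{Stability of the vacuum}

Let $\phi_x=\alpha\sum_yw(x-y)\rho_y$ be the Coulomb potential operator.

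\begin{lemma}\label{lem:VW}
For $|\mu|\le1$ and $f:B\to\R$,
$$H-\mu\cQ+\sum_xf_x\phi_x+\frac\alpha2\sum_{x,y}w(x-y)f_xf_y\ge0.$$
In particular $H\ge|\cQ|$, and the ground states of $H$ are neutral.
\end{lemma}

\begin{proof}
Let $D_B$ be the restriction of $D^0$ to $B$. Let $W_f$ be obtained from $W$ by replacing $\rho$ with $\rho+f$. The $\rho_x$ commute, so $e^{-\tau W_f}=\mathbb E\,e^{i\xi\cdot(\rho+f)}$, where $\xi\in\R^B$ is a centered Gaussian vector with covariance $\tau\alpha w$. Take $\tau=T/k$ and independent copies $\xi_1,\dots,\xi_k$. Trotter's formula gives
$$
Z(\mu,f):=\tr e^{-T(\widehat{D^0}+W_f-\mu\cQ)}=\lim_{k\to\infty}\mathbb E\big[e^{i\sum_j\xi_j\cdot f}\Delta_\mu\big],
$$
where
$$
\Delta_\mu=e^{-2T\mu|B|}\,e^{-2i\sum_{j,x}\xi_{j,x}}\det(1+e^{T\mu}M),\qquad M=\prod_{j=1}^ke^{-\tau D_B}e^{i\xi_j}.
$$

We have $\beta D_B+D_B\beta\ge2$. If $|\mu|<1$, the form $\langle\varphi,\beta\varphi\rangle$ therefore decreases strictly along nonzero solutions of $\dot\varphi=-(D_B-\mu)\varphi$. It is also preserved by $e^{i\xi_j}$. Hence $e^{T\mu}M$ has no eigenvalue of modulus one. In other words, every eigenvalue $z$ of $M$ satisfies $|z|\le e^{-T}$ or $|z|\ge e^T$.

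The matrix $S=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $D_B$, so $M^*SM=S$. Thus the spectrum of $M$ is symmetric under $z\mapsto1/\bar z$, and exactly $2|B|$ eigenvalues lie outside the unit disc. Also $\overline{\det(1+M)}=\det(1+M)/\det M$, and $\det M=e^{4i\sum\xi_{j,x}}$. So $\Delta_0$ is real. It never vanishes and it is positive for $\xi=0$, hence it is always positive. For $|\mu|\le1$ we get
$$
\frac{|\Delta_\mu|}{\Delta_0}=\prod_{|z|<1}\frac{|1+e^{T\mu}z|}{|1+z|}\prod_{|z|>1}\frac{|1+e^{-T\mu}/z|}{|1+1/z|}\le\Big(\frac2{1-e^{-T}}\Big)^{4|B|}.
$$
The same bound holds for $Z(\mu,f)/Z(0,0)$. We take $T^{-1}\log$ and let $T\to\infty$ at fixed $B$.
\end{proof}

\begin{lemma}\label{lem:phi}
In every normalized state, $\langle|\phi_x|\rangle\le C\sqrt\alpha\,(1+\langle H\rangle)$. For finitely supported $f,g$, the same bound, with $C=C(f,g)$, holds for the absolute values of the expectations of
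$$\psi^*(f)[W,\psi(g)],\qquad\psi(f)[W,\psi^*(g)],\qquad[W,\psi^*(f)\psi(g)].$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:VW} with $\mu=0$ and $f=\mp\alpha^{-1/2}\mathbf 1_{\{x\}}$ gives $\pm\phi_x\le\sqrt\alpha\,(H+w(0)/2)$. Choose real Lipschitz functions $\theta_\pm$ with $\theta_+^2+\theta_-^2=1$ and $\theta_\pm(y)=0$ for $\pm y\le-1$. Put $\Theta_\pm=\theta_\pm(\phi_x/\alpha)$. These operators commute with $W$ and with the on-site terms of $H$.

A hopping term between neighbors $y$ and $z$ shifts $\phi_x/\alpha$ by $h=w(x-y)-w(x-z)$. Its contribution to $\sum_\pm\Theta_\pm H\Theta_\pm-H$ has norm at most $Ch^2$, because
$$1-\sum_\pm\theta_\pm(\cdot+h)\theta_\pm=\frac12\sum_\pm\big(\theta_\pm(\cdot+h)-\theta_\pm\big)^2.$$
The gradient of $w$ is square summable, so $\sum_\pm\Theta_\pm H\Theta_\pm\le H+C$. Since $|\phi_x|\le\pm\phi_x+2\alpha$ on $\Ran\Theta_\pm$, the first claim follows.

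For an annihilation operator $\psi_z$ at the site $z$, we have $[W,\psi_z]=\psi_z(-\phi_z+\alpha w(0)/2)$. Up to $O(\alpha)$, the three operators of the statement are therefore finite linear combinations of terms $A\phi_z$, where $A$ is a product of two fermionic operators at given sites. For such a term, $A|\phi_z|^{1/2}=|\phi_z+c|^{1/2}A$ with a constant $c=O(\alpha)$. The Cauchy-Schwarz inequality gives $|\langle A\phi_z\rangle|\le\langle|\phi_z|\rangle+|c|$.
\end{proof}

\subsubsection{A lower bound on the energy}

From now on we fix sequences $\alpha_n,\eps_n\to0$ and $B_n\uparrow\Z^3$. Density matrices converge entrywise. For $|\mu|<1$ and a self-adjoint $A\in\gS_1$, define
$$
E_\mu(A)=\min\big\{\tr\big((D^0-\mu)(\gamma-P^0_-)\big)+\tr(A\gamma)\ :\ 0\le\gamma\le1,\ \gamma-P^0_-\in\gS_1\big\}.
$$
The minimum is attained at $\Gamma(A)=\chi_{(-\infty,0)}(D^0-\mu+A)$. The function $E_\mu$ is concave and $1$-Lipschitz in trace norm, and $E_\mu(0)=0$. By the Hellmann-Feynman formula,
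$$E_\mu(A)=\int_0^1\tr\big(A\,\Gamma(\theta A)\big)\,d\theta.$$

\begin{lemma}\label{lem:static}
We have $\min\sigma(H-\mu\cQ+\widehat A)\to E_\mu(A)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By continuity in trace norm, we may assume that $A$ has finitely many nonzero entries. Let $H_\theta=H-\mu\cQ+\theta\widehat A$ and $h=D^0-\mu+\theta A$. By Lemma \ref{lem:VW}, $\min\sigma(H_0)=0$. Hence $\min\sigma(H_1)=\int_0^1\tr(A\gamma_{n,\theta})\,d\theta$, where $\gamma_{n,\theta}$ is the density matrix of any ground state of $H_\theta$.

In such a state $\langle H\rangle$ is bounded, because $(1-|\mu|)H\le H-\mu\cQ$. Moreover $\langle b^*[H_\theta,b]\rangle\ge0$ for every operator $b$. We take $b=\psi(f)$ and $b=\psi^*(f)$ with $f$ finitely supported, and use Lemma \ref{lem:phi}. Every limit point $\gamma$ of $\gamma_{n,\theta}$ then satisfies
$$\langle hf,\gamma f\rangle\le0\le\langle f,(1-\gamma)hf\rangle.$$
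In particular $\langle f,h\gamma f\rangle$ is real for all $f$, so $\gamma$ commutes with $h$. Hence $\gamma=\Gamma(\theta A)$ whenever $\ker h=\{0\}$. This condition fails only at the finitely many zeros of the polynomial $\theta\mapsto\det(1+\theta A(D^0-\mu)^{-1})$. We conclude by dominated convergence.
\end{proof}

Let us call $(\mathsf h,\gamma)$ a \emph{limit pair} if $\mathsf h\in\R$, $0\le\gamma\le1$, and
$$\mathsf h+\tr(A\gamma)\ge E_\mu(A)\qquad\text{for all self-adjoint }A\in\gS_1\text{ and }|\mu|<1.$$
It suffices to check this for a countable dense set of $(A,\mu)$. By Lemma \ref{lem:static}, any limit of $(\langle H\rangle,\gamma)$ along neutral states is a limit pair. For time-dependent neutral states, the same is true of weak-$*$ limits at almost every time. We put
$$
g(u):=\lim_{\mu\downarrow-1}E_\mu(-uV)=E(u)+d(u)=-\int_0^u\tr(V\Gamma_{u'})\,du'.
$$
We claim that every limit pair satisfies
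\begin{equation}\label{eq:lowerMB}
\begin{gathered}
\mathsf h-u\tr(V\gamma)-g(u)\ge\tr\big(|D_u+1|(\gamma^++\gamma^-)\big),\\
\text{where}\quad\gamma^+=\Gamma_u^\perp\gamma\Gamma_u^\perp,\quad\gamma^-=\Gamma_u(1-\gamma)\Gamma_u.
\end{gathered}
\end{equation}
To see this, take $\mu$ such that $D_u$ has no spectrum in $(-1,\mu]$, and a finite-rank projection $F$. Set
$$A_0=|D_u-\mu|^{1/2}F|D_u-\mu|^{1/2},\qquad A'=\Gamma_u^\perp A_0\Gamma_u^\perp-\Gamma_uA_0\Gamma_u.$$
The operator $D_u-\mu-A'$ is nonnegative on $\Ran\Gamma_u^\perp$ and nonpositive on $\Ran\Gamma_u$, and it preserves both spaces. Thus $\Gamma_u$ is still a minimizer, and $E_\mu(-uV-A')=E_\mu(-uV)-\tr(A'\Gamma_u)$. The definition of a limit pair gives
$$\mathsf h-u\tr(V\gamma)-E_\mu(-uV)\ge\tr\big(A_0(\gamma^++\gamma^-)\big).$$
We let $\mu\downarrow-1$ and then $F\uparrow1$, and obtain \eqref{eq:lowerMB}.

\subsubsection{End of the proof of Theorem \ref{thm4}}

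The role of (A) is played by the following lemma, which is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:embedded}
On the lattice, $D_u$ has no eigenvalue in $(-1-6/a,-1)$.
\end{lemma}

In the slow time $s$, the excess energy is
$$
e_n(s):=\langle H-v(s)\widehat V\rangle-g(v(s))=-\int_0^sv'\,\tr\big(V(\gamma_n-\Gamma_v)\big)\,ds'.
$$
These functions are uniformly Lipschitz, so $\langle H\rangle$ is bounded. After extraction, $e_n\to e$ uniformly on $[0,1]$, and the entries of $\gamma_n$ converge weakly-$*$ in $L^\infty(0,1)$ to those of some $\bar\gamma$. By Lemma \ref{lem:phi}, each entry satisfies
\begin{equation}\label{eq:gamma}
i\eps\partial_s\gamma_n=[D_{v(s)},\gamma_n]+O(\sqrt\alpha).
\end{equation}
Hence $\bar\gamma(s)$ commutes with $D_{v(s)}$ for almost every $s$. In particular $\bar\gamma-\Gamma_v=\bar\gamma^+-\bar\gamma^-$. With \eqref{eq:lowerMB} we obtain, almost everywhere,
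$$
e'=v'\tr\big(V(\bar\gamma^--\bar\gamma^+)\big),\qquad e\ge\tr\big(|D_v+1|(\bar\gamma^++\bar\gamma^-)\big).
$$

For every $\eta>0$, the operator $\bar\gamma^-\chi_{(-\infty,-1-\eta]}(D_v)$ is trace class and commutes with $D_v$. It is therefore carried by eigenvectors of $D_v$. By Lemma \ref{lem:embedded} and (F2), for almost every $s$ with $v'(s)\ne0$, the operator $\bar\gamma^-$ lives in the spectral subspace $\{D_v\le-1-6/a\}$. So $\tr\bar\gamma^-\le ae/6$ at these times.

By (F1), every $s_0<1$ has a right neighborhood on which $D_v$ has no spectrum in some fixed interval $(-1,\mu]$. There we have $\tr\bar\gamma^+\le e/(1+\mu)$, and thus $e'\le Ce$. As in the proof of Theorem \ref{thm2}, we conclude that $e\equiv0$. This is the statement on the energy.

The energy is conserved for $t\ge1/\eps$. Let $t_n\ge1/\eps_n$, and let $\gamma$ be a limit point of $\gamma_n(t_n)$. By \eqref{eq:lowerMB}, $\tr(|D_{\ub}+1|(\gamma^++\gamma^-))=0$. Since $-1$ is not an eigenvalue, $\gamma^+=\gamma^-=0$. As $0\le\gamma\le1$, this means $\gamma=\Gamma_{\ub}$, which proves (1).

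We turn to (2). The quantity $\langle H\rangle$ stays bounded on $[t_1,t_2]$, an interval of fixed length. We use the analogue of \eqref{eq:gamma} on this interval, and uniqueness for the linear equation. It follows that $\gamma_n(t_2)\to\Gamma':=U\Gamma_{\ub}U^*$, where $U$ is the linear propagator from $t_1$ to $t_2$. Since $[V,P^0_-]$ is trace class with trace zero, $\Gamma'-P^0_-$ is trace class with trace $d(\ub)\ge1$. Hence there is a unit vector $f\in\Ran\Gamma'\cap\Ran P^0_+$.

Let $f_n$ be the normalized restriction of $f$ to $B_n$, and consider the projection $\pi_n=\psi^*(f_n)\psi(f_n)$. Then $\|(1-\pi_n)\Psi(t_2)\|\to0$. On the other hand, (1) with $v\equiv0$ shows that $\|\pi_n\Omega_n\|\to0$ for any sequence $\Omega_n$ of normalized ground states of $H$. Therefore $\langle\Omega_n,\Psi(t_2)\rangle\to0$. The modulus of this scalar product is constant for $t\ge t_2$.\qed

\appendix

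\section{Estimates on the polarized sea}\label{app:A}

We prove Lemma \ref{lem:ref}. Let $E(p)=\sqrt{1+p^2}$. The symbols of the free projections satisfy $|P^0_+(p)P^0_-(p')|\le C|p-p'|/(E(p)+E(p'))$. So the Fourier kernel of $\cL^{-1}(V_f)_{\pm\mp}$ is bounded by
$$C\,\frac{|p-p'|\,|\widehat{V_f}(p-p')|}{(E(p)+E(p'))^2}.$$
This proves the first claim, and also
\begin{equation}\label{eq:G}
\norm{|D^0|^{1/4}G_\Lambda}_2\le C,\qquad\norm{|D^0|^{1/2}G_\Lambda}_2\le C\sqrt{\log\Lambda}.
\end{equation}
It is known \cite{HLS05,GLS11} that $\widehat{\rho_{G_\Lambda}}(k)=B_\Lambda(k)\hat\nu(k)$, where the function $B_\Lambda(k)$ satisfies $|B_\Lambda(k)-B_\Lambda|\le C\log(2+|k|)$ uniformly in $\Lambda$; see also \cite[Section 2.1]{Sab2}. Since $\nu\in L^2\cap\cC$, it follows that
\begin{equation}\label{eq:rhoG}
\norm{\rho_{G_\Lambda}-B_\Lambda\nu}_\cC\le C.
\end{equation}

Write $V_\Lambda=\Pi_\Lambda V\Pi_\Lambda$. For $z$ in a small complex neighborhood of $J$, independent of $\Lambda$, we have $\|(D_z^\Lambda-\mu+i\tau)^{-1}\|\le C/E(\tau)$. The idempotent $\Gamma$ extends analytically to this neighborhood, by the formula
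$$
Q:=\Gamma-P^0_-=-\frac z{2\pi}\int_\R\frac1{D^0-\mu+i\tau}V_\Lambda\frac1{D_z^\Lambda-\mu+i\tau}\,d\tau.
$$
The same formula holds with the two resolvents exchanged. By Cauchy's estimates, it suffices to prove the lemma for $j=0$ and complex $z$.

The Kato-Seiler-Simon inequality gives
$$\norm{(D^0-\mu+i\tau)^{-1}V_\Lambda}_6\le CE(\tau)^{-1/2},\qquad\norm{e^{-t|D^0|}V_\Lambda}_6\le Ct^{-1/2}e^{-t/2}.$$
We also have $\||D^0|^{1/2}(D^0-\mu+i\tau)^{-1}\|\le CE(\tau)^{-1/2}$. The integral formula therefore yields
\begin{equation}\label{eq:S6}
\norm Q_6+\norm{|D^0|^{1/2}Q}+\norm{Q|D^0|^{1/2}}\le C.
\end{equation}
The relations $[D^\Lambda_z,\Gamma]=0$ and $\Gamma^2=\Gamma$ give the decomposition $Q=zG_\Lambda+Q_1+Q_2$, with
$$
Q_1=z\cL^{-1}\big([V_\Lambda,Q]_{+-}-[V_\Lambda,Q]_{-+}\big),\qquad Q_2=(Q^2)_{++}-(Q^2)_{--}.
$$
Since $\cL^{-1}A=\int_0^\infty e^{-t|D^0|}Ae^{-t|D^0|}dt$, H\"older's inequality gives $\norm{Q_1}_{p'}\le C\norm Q_p$ when $1/p'=1/p+1/6$. Moreover $\norm{Q_2}_{p/2}\le\norm Q_p^2$. Starting from \eqref{eq:S6}, we find that $Q$ is bounded in $\gS_3$, and then in $\gS_2$.

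As $\Lambda\to\infty$, the two operators estimated above in $\gS_6$ converge in this space. By dominated convergence, $Q$ converges in $\gS_6$. The same two steps, applied to differences, give the convergence in $\gS_2$.

We now know that $\norm{\cL Q_1}_2\le C$. By \eqref{eq:S6}, $|D^0|^{1/2}Q_2$ and $Q_2|D^0|^{1/2}$ are also bounded in $\gS_2$. With \eqref{eq:G}, this gives $\||D^0|^{1/2}Q\|_2\le C\sqrt{\log\Lambda}$. It also shows that $|D^0|^{1/4}Q$ and $Q|D^0|^{1/4}$ are bounded in $\gS_2$. For $f\in L^2\cap\cC$, we then have
\begin{align*}
|\tr(V_fQ_1)|&\le\norm{\cL^{-1}\big((V_f)_{+-}+(V_f)_{-+}\big)}_2\norm{\cL Q_1}_2\le C\norm f_\cC,\\
|\tr(V_fQ_2)|&\le2\norm{|D^0|^{-1/4}V_f|D^0|^{-1/4}}\norm{|D^0|^{1/4}Q}_2\norm{Q|D^0|^{1/4}}_2\le C\norm f_\cC.
\end{align*}
Together with \eqref{eq:rhoG}, this shows that $\norm r_\cC\le C$.\qed

\section{Embedded eigenvalues on the lattice}\label{app:B}

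We prove Lemma \ref{lem:embedded} in two steps, a Rellich-type theorem and unique continuation, as was done in \cite{IM} for the discrete Laplacian. Let $\varphi\in\ell^2$ satisfy $D_u\varphi=\lambda\varphi$, with $1<|\lambda|<1+6/a$. Then
$$F:=a^2\big((D^0)^2-\lambda^2\big)\varphi=a^2(D^0+\lambda)uV\varphi$$
has finite support, say in $\{|x_1|\le R\}$. With $c_j=\cos p_j$, the symbol of $a^2(D^0)^2$ is the scalar
$$3+(a+3)^2-2(a+3)\sum_jc_j+2\sum_{i<j}c_ic_j.$$
We take the Fourier transform in $(x_2,x_3)$, with dual variable $p'$. For almost every $p'$, the sequence $\varphi(\cdot,p')\in\ell^2(\Z)$ solves
$$
b(p')\varphi(x_1,p')-A(p')\big(\varphi(x_1+1,p')+\varphi(x_1-1,p')\big)=F(x_1,p'),
$$
where $A=a+3-c_2-c_3>0$ and $b$ is a real trigonometric polynomial.

The open sets $\{b<2A\}$ and $\{b>-2A\}$ cover the torus, and they contain $(0,0)$ and $(\pi,\pi)$ respectively. By connectedness, $O=\{|b|<2A\}$ is not empty. For $p'\in O$, nonzero solutions of the homogeneous recurrence decay in neither direction. So $\varphi(x_1,p')=0$ for $|x_1|\ge R$ and almost every $p'\in O$.

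For every $p'$, let $\tilde\varphi(\cdot,p')$ be the solution of the recurrence which vanishes for $x_1\le-R$. It is real analytic in $p'$, and it agrees with $\varphi$ almost everywhere on $O$. Hence it vanishes for $x_1\ge R$ and all $p'$. The homogeneous recurrence has no nonzero solution in $\ell^2$, so $\varphi=\tilde\varphi$. We repeat the argument in the other two directions, and find that $\varphi$ has finite support.

Suppose that $\varphi\ne0$. Let $k$ be the maximum of $x_1+x_2+x_3$ on its support, and let
$$\Phi(z)=\sum_{x_1+x_2+x_3=k}\varphi(x)z_1^{x_1}z_2^{x_2}z_3^{x_3}.$$
The eigenvalue equation on the plane $x_1+x_2+x_3=k+1$ reads $\sum_jz_j(\beta-i\alpha_j)\Phi(z)=0$. But
$$\Big(\sum_jz_j(\beta-i\alpha_j)\Big)^2=2\sum_{i<j}z_iz_j$$
is a nonzero scalar polynomial. Thus $\Phi=0$, which is a contradiction.\qed

\end{document}
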